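# Exact Markov chain Monte Carlo for cut, semi-modular and doubly intractable posteriors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cut and semi-modular posteriors contain a negative power of an intractable normalizing constant $Z(\varphi)$, and so do posteriors for undirected graphical models. General-purpose Markov chains with exactly such an equilibrium have relied on perfect simulation or on a known bound for the importance weights, and in general $1/Z(\varphi)$ has no nonnegative unbiased estimator. We show that neither requirement is needed. The paper has three parts. First, from unbounded importance weights with local envelopes, we construct a positive estimator with mean $cZ(\varphi)^{-\beta}$, where $c$ is unknown but free of $\varphi$. This gives an exact pseudo-marginal sampler with no sign problem, however poorly the inner simulation mixes. Second, under a moment condition, the sampler needs a bounded expected number of inner simulations per iteration and inherits the convergence of the ideal Metropolis–Hastings chain. For bounded losses and undirected models, an iteration costs a polynomial in the dimension and the inner relaxation time. Third, the summability condition that we impose on unbounded parameter spaces is sharp: in a simple class of models, no Markov chain sampler of any design is exact once it fails.

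## 1 Introduction

A statistical model assembled from several modules is often trustworthy only in part. Cutting feedback protects the trusted parameters $\varphi$ by denying a suspect module any influence on them, while uncertainty about $\varphi$ still passes to that module's parameters $\eta$. Semi-modular inference (Carmona and Nicholls, 2020) restores some of the influence. Frazier and Nott (2022) extend both ideas to posteriors built from loss functions.

The main obstacle to using these methods is computational. Removing the feedback divides the joint density by a conditional marginal likelihood $Z(\varphi)$, which cannot be evaluated. Plummer (2015) showed that the cut algorithm in the BUGS software has the wrong limit, and the usual remedy runs a long inner chain for every draw of $\varphi$. Frazier and Nott (2022) instead use a conditional Laplace approximation, justified in large samples. Neither approach has the defining guarantee of Markov chain Monte Carlo (MCMC), that a fixed algorithm converges to the intended distribution and tuning affects only the speed.

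The same obstacle arises for doubly intractable posteriors. Murray and Ghahramani (2004) conjectured that general undirected models admit no tractable MCMC scheme with the correct equilibrium. Jacob and Thiery (2015) proved that the natural route, through a nonnegative unbiased estimator of $1/Z(\varphi)$, is closed when the importance weights are unbounded.

This paper makes three contributions. The first is an exact sampler for cut, semi-modular and doubly intractable posteriors (Theorem 1). It rests on the fact that a Metropolis–Hastings chain needs unbiasedness only up to a constant, and that this constant may depend on the model in an unknown way. We spend that freedom on removing the negative terms from an estimator of $Z(\varphi)^{-\beta}$. To our knowledge, this is the first time-homogeneous chain that is exact for these targets on general continuous parameter spaces without perfect simulation or bounded weights.

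The second contribution shows that exactness is affordable (Theorem 2 and Corollary 1). The construction partitions the parameter space into $N$ cells, and $N$ is typically exponential in the dimension. The cells are never enumerated or stored, and the cost depends on $N$ only through $\log N$.

The third contribution concerns unbounded parameter spaces, where we require the weight above certain thresholds to be summable over the cells. Theorem 3 gives a class of models in which exact MCMC exists if and only if the corresponding sum is finite.

**Notation.** We write $x\wedge y=\min(x,y)$, $x_+=\max(x,0)$ and $\|X\|_r=(E|X|^r)^{1/r}$. For measures, $\|\mu-\mu'\|=\sup_A|\mu(A)-\mu'(A)|$. The oscillation of a function is its supremum minus its infimum. The letter $C$ denotes an absolute constant whose value may vary. All spaces are standard Borel, all functions are measurable, and densities are taken with respect to fixed $\sigma$-finite measures.

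## 2 Motivation and Framework

### 2.1 Two module system

Let the trusted module have data $\boldsymbol z$ and parameter $\varphi\in\Phi$. Write $p(\varphi)$ for an unnormalized version of its posterior $\pi_{\rm cut}(\varphi|\boldsymbol z)$. The suspect module contributes
$$q(\eta,\varphi)=\pi(\eta|\varphi)\exp\{M(\eta,\varphi)\},\qquad Z(\varphi)=\int q(\eta,\varphi)\,d\eta ,$$
where $-M$ is its loss multiplied by a learning rate. For $\gamma\in[0,1)$ we consider
$$\pi_\gamma(\varphi,\eta)\propto p(\varphi)\,Z(\varphi)^{-\beta}\,q(\eta,\varphi),\qquad \beta=1-\gamma\in(0,1]. \tag{2.1}$$
The case $\gamma=0$ is the generalized cut posterior. For $0<\gamma<1$, the marginal for $\varphi$ is proportional to $p(\varphi)Z(\varphi)^\gamma$, which is the marginal semi-modular posterior of Frazier and Nott (2022). The posterior of Carmona and Nicholls (2020) is (2.1) with $\beta=1$, once their auxiliary copy of $\eta$ is appended to $\varphi$.

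### 2.2 Doubly intractable posteriors

If data $y$ have likelihood $q(y,\varphi)/Z(\varphi)$, the posterior is
$$\pi(\varphi|y)\propto p(\varphi)\,Z(\varphi)^{-1}, \tag{2.2}$$
where $p$ is now the prior multiplied by $q(y,\varphi)$. For this target we set $\beta=1$, and $\eta$ is only a variable of integration. Throughout, the target is assumed proper and $p$ can be evaluated.

### 2.3 Computation with an intractable feedback term

For (2.1), the tempered algorithm of Plummer (2015), the stochastic approximation algorithm of Liu and Goudie (2022) and the variational method of Yu et al. (2023) all target approximations. Jacob et al. (2020) obtain unbiased estimates of expectations from coupled chains. Their output is a signed measure, and their guarantees need conditions on the meeting times.

For (2.2), the chains of Møller et al. (2006) and Murray et al. (2006) require perfect draws from $q(\cdot,\varphi)/Z(\varphi)$. These are unavailable or too costly in many applications (Haran et al., 2026). Walker (2011) requires a known bound on $q$, and the efficiency of that chain depends on the bound being tight. Lyne et al. (2015) use estimators that can be negative and correct the resulting averages by their signs. Adaptive methods (Atchadé et al., 2013; Liang et al., 2016) are consistent, but their kernels change with time and they maintain a set of parameter values that must cover the space. On finite spaces, a rapidly mixing chain can be made exact by a rare exhaustive correction, provided a valid mixing bound is supplied (Göbel et al., 2024).

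Our starting point is elementary. If $\Phi$ is finite, then $1/Z(a)$ is proportional to $\prod_{b\ne a}Z(b)$, a product that can be estimated without bias or negative values. This is the product space view of the exchange algorithm in Murray (2007). It has no meaning on a continuum, and its variance typically grows exponentially with the number of factors. We therefore apply it only to the small part of $Z(\varphi)$ that comes from unusually large weights. We bound that part uniformly over each cell, and estimate the product over cells by inspecting one random cell on average.

## 3 An Exact Sampler

### 3.1 Maintained Assumptions and Main Results

**Assumption 1.** The space $\Phi$ is partitioned into finitely or countably many cells $\Phi_a$. For each $a$ we can draw $\xi\sim P_a$ and evaluate, for $\varphi\in\Phi_a$, a weight $W(\varphi,\xi)$ and a point $\eta(\varphi,\xi)$, such that the following hold.

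(i) $E[W(\varphi,\xi)h\{\eta(\varphi,\xi)\}]=\int h(\eta)q(\eta,\varphi)\,d\eta$ for all bounded $h$.

(ii) We can evaluate envelopes with $0\le L_a(\xi)\le W(\varphi,\xi)\le U_a(\xi)$ for all $\varphi\in\Phi_a$, where $P_a(L_a>0)>0$ and $EU_a<\infty$.

**Remark 1.** Part (i) is satisfied by importance sampling, and by annealed importance sampling (Neal, 2001) with any invariant kernels. Part (ii) does not bound the weights, and their variance may be infinite. For example, suppose the weight and point $(Y,X)$ satisfy (i) at one value $\varphi_a$, and $|\log q(\eta,\varphi)-\log q(\eta,\varphi_a)|\le H_a(\eta)$ on $\Phi_a$. Take $W=Yq(X,\varphi)/q(X,\varphi_a)$, with envelopes $Ye^{\pm H_a(X)}$. Then (ii) asks only that $\int q(\eta,\varphi_a)e^{H_a(\eta)}d\eta<\infty$.

Choose thresholds $T_a>0$ and cell probabilities $\nu_a>0$, both of which may be computed on demand. For $t>0$ define
$$Z_t(\varphi)=E[W(\varphi,\xi)\wedge t],\qquad \ell_a(t)=E[L_a\wedge t],$$
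$$\varepsilon_a=\int_{T_a}^\infty\frac{P_a(U_a>t)}{\ell_a(t)}\,dt\le\frac{E(U_a-T_a)_+}{\ell_a(T_a)}. \tag{3.1}$$
The algorithm does not use the values of these three quantities.

**Assumption 2.** $\varepsilon:=\sum_a\varepsilon_a<\infty$.

**Remark 2.** For a finite partition, Assumption 2 holds automatically, whatever the thresholds. For cells $a=1,2,\dots$, any known bounds $EU_a^2\le B_a$ and $\ell_a(1)\ge b_a>0$ suffice, however crude. Indeed, $T_a=\max(1,2^aB_a/b_a)$ gives $\varepsilon_a\le2^{-a}$.

A *race* at level $t$ in cell $a$ draws independent $\xi_j\sim P_a$ and $v_j\sim{\rm Uniform}(0,1)$ for $j=1,2,\dots$, and records
$$G_t(\varphi)=\min\{j:tv_j<W(\varphi,\xi_j)\},\qquad \bar G_t=\min\{j:tv_j<L_a(\xi_j)\}.$$
These variables are geometric, with means $t/Z_t(\varphi)$ and $t/\ell_a(t)$. Moreover $G_t(\varphi)\le\bar G_t$ for every $\varphi\in\Phi_a$. A race is stopped as soon as the counts that are needed are known.

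**Algorithm 1** (weight at $\varphi\in\Phi_a$). All steps use fresh random numbers.

1. Run a race at level $T_a$ in cell $a$, and let $G=G_{T_a}(\varphi)$.
2. Draw $J\sim{\rm Poisson}(1)$, and generate independent copies $D_1,\dots,D_J$ of the following variable $D$. Draw a cell $A\sim\nu$ and $\xi\sim P_A$. If $U_A(\xi)\le T_A$, set $D=0$. Otherwise draw $t\sim{\rm Uniform}(T_A,U_A(\xi))$, run a race at level $t$ in cell $A$, and set
$$D=\frac{U_A(\xi)-T_A}{\nu_A\,t}\Big[\bar G_t-1\{A=a,\ t<W(\varphi,\xi)\}\,G_t(\varphi)\Big].$$
3. Set
$$R=T_a^{-\beta}\prod_{j=1}^{G-1}\Big(1+\frac\beta j\Big)\prod_{i=1}^{J}(1+\beta D_i).$$
4. For target (2.1), draw $\xi\sim P_a$ and return $\eta=\eta(\varphi,\xi)$ and $\omega=R\,W(\varphi,\xi)$. For target (2.2), return $\omega=R$ and omit $\eta$.

These weights are used in a pseudo-marginal chain (Beaumont, 2003; Andrieu and Roberts, 2009) on states $(\varphi,\eta,\omega)$ with $p(\varphi)>0$ and $\omega>0$. With probability $1/2$ the chain stays where it is. Otherwise it proposes $\varphi'$ from an everywhere positive density $g(\varphi,\cdot)$, generates $(\eta',\omega')$ by Algorithm 1, and accepts with probability
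$$1\wedge\frac{p(\varphi')\,\omega'\,g(\varphi',\varphi)}{p(\varphi)\,\omega\,g(\varphi,\varphi')}.$$
Proposals outside $\Phi$ are rejected. Denote the transition kernel by $P$.

**Theorem 1.** *Let Assumptions 1 and 2 hold.*

*(i) Algorithm 1 halts almost surely, $R>0$, and for every $\varphi\in\Phi$,*
$$ER=e^{\beta\varepsilon}Z(\varphi)^{-\beta}.$$

*(ii) There is a probability measure $\Pi$ such that $\|P^n(s,\cdot)-\Pi\|\to0$ for every initial state $s$. Its $(\varphi,\eta)$ marginal is exactly (2.1), or its $\varphi$ marginal is exactly (2.2), according to the version used.*

Step 1 gives an unbiased estimator of $Z_{T_a}(\varphi)^{-\beta}$, which is too large because the weights have been truncated. A direct correction would have to subtract something, and this is the source of the sign problem. Step 2 instead inflates the estimate by an amount that is smaller where the truncation error is larger, leaving the same excess $e^{\beta\varepsilon}$ at every $\varphi$. That excess cannot be removed in general, by Lemma 3.1 of Jacob and Thiery (2015), but it cancels from the acceptance ratio.

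**Remark 3.** The product in step 1 is the classical negative binomial estimator of a negative power. The product over $D_i$ is the Poisson estimator (Bhanot and Kennedy, 1985; Beskos et al., 2006). Shifting a Poisson estimator by *known* bounds is also familiar, for example from Zhang and De Sa (2019). Here the shift is random, its mean is unknown, and most of it comes from cells that the chain is not visiting.

### 3.2 Calibration of thresholds

The thresholds affect efficiency only. They should lie moderately above the typical weight, and a Laplace approximation or a pilot run can supply them. In this subsection $\Phi\subseteq\mathbb R^d$, densities for $\varphi$ are Lebesgue densities, there are $N$ cells, and $\nu_a=1/N$.

**Assumption 3.** For some $K\ge2$, some integer $r\ge4$ and some $k\ge r\log_2(rKN)$, every cell satisfies
$$\|U_a\|_k\le T_a/2,\qquad \ell_a(T_a)\ge T_a/K .$$

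Let $\bar\pi$ be the $\varphi$ marginal of the target. The *ideal chain* is the Metropolis–Hastings chain for $\bar\pi$ with proposal $g$, which we could run if $Z$ were known. Let $\lambda>0$ be its right spectral gap. For the cut posterior, this is simply a chain for the first module.

To initialize our chain, draw $\varphi$ from a density bounded by $M_0\bar\pi$ and run Algorithm 1. For target (2.1), take the draw $\xi$ in step 4 to be $\xi_G$ from a new race at level $T_a$, where $G=G_{T_a}(\varphi)$. Call the resulting initial law $\mu$.

**Theorem 2.** *Let Assumptions 1 and 3 hold.*

*(i) At every $\varphi$, Algorithm 1 uses at most $3K$ draws of $\xi$ in expectation.*

*(ii) For every $n\ge1$,*
$$\|\mu P^n-\Pi\|^2\le2KM_0\Big\{\exp\Big(-\frac{\lambda n}{64\,rK^3}\Big)+4rK\,2^{-r}\Big\}.$$

*(iii) For the stationary chain, every $h$ with values in $[0,1]$ and every $n\ge1$,*
$${\rm Var}\Big\{\frac1n\sum_{i=1}^nh(\varphi_i,\eta_i)\Big\}\le\frac{CK^4}{\lambda n}.$$

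For fixed $K$, part (iii) matches the worst-case variance of the ideal chain up to a constant. By part (ii), total variation error $\delta$ is reached in $O(r^2/\lambda)$ iterations when $r$ is of order $\log(2M_0/\delta)$. The number of cells enters only through the order $k$ of the moment that must be controlled. If Assumption 3 fails, Theorem 1 still applies.

### 3.3 Necessity of the summability condition

Let $\Phi=\{1,2,\dots\}$, let $p>0$ be summable, and let $\eta\in\mathbb R$. Fix a smooth density $\psi$ supported in $[0,1]$ and numbers $e_a\in[0,1]$. Let $\mathcal Q$ be the class of models
$$q(\eta,a)=N(\eta;0,1)+e_a\,\psi(\eta-x_a),\qquad x_a\in[1,\infty],$$
where $N(\cdot\,;0,1)$ is the standard normal density and $x_a=\infty$ means that the second term is absent. Each conditional distribution may thus have a second mode at an unknown location.

A *sampler* consists of a state space, an output map, and a randomized transition rule. From any state, the rule almost surely halts after finitely many evaluations of $q$ and its derivatives. It has no other access to the locations $x_a$. Write $P_q$ for its kernel. The sampler is *exact* for $q$ if there is a probability measure $\Pi_q$ such that $\|P_q^n(s,\cdot)-\Pi_q\|\to0$ for every state $s$, and the output has the target law under $\Pi_q$. We do not restrict its memory or require it to be reversible.

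**Theorem 3.** *Fix the target (2.1), with any $\gamma\in[0,1)$, or the target (2.2). Some sampler is exact for every $q\in\mathcal Q$ if and only if $\sum_ae_a<\infty$.*

When the sum is finite, the chain of Section 3.1 is such a sampler. The criterion does not involve $p$, so rapid decay of the first-module posterior does not help. By contrast, random walk Metropolis is exact for the conventional posterior ($\gamma=1$) throughout $\mathcal Q$.

## 4 Examples

### 4.1 HPV prevalence

In the benchmark of Plummer (2015), $\varphi\in[0,1]^{13}$ contains the HPV prevalences of 13 countries. The second module is a Poisson regression of cancer counts $w_i$, with follow-up times $t_i$:
$$q(\eta,\varphi)=\pi(\eta)\prod_{i=1}^{13}{\rm Poisson}\big(w_i;\,t_ie^{\eta_1+\eta_2\varphi_i}\big).$$
Divide the cube into finitely many boxes. In box $a$, draw $\xi$ from any positive density $h_a$, and set $W=q(\xi,\varphi)/h_a(\xi)$ and $\eta(\varphi,\xi)=\xi$.

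For fixed $\eta$, the $i$th factor depends only on $\varphi_i$ and is log-concave in it. Its minimum and maximum over a box are therefore available in closed form, and their products give $L_a>0$ and $U_a\le\pi/h_a$. For a proper prior $\pi$, Assumptions 1 and 2 hold.

The conditional Laplace approximation of Frazier and Nott (2022) at the centre of the box provides a natural $h_a$ and $T_a$. By Theorem 1, the equilibrium is then exactly the cut or marginal semi-modular posterior, whether or not that approximation is accurate.

### 4.2 Bounded losses and undirected models

Let $\Phi=[-B,B]^d$ and $q(\eta,\varphi)=\pi_0(\eta)e^{V(\eta,\varphi)}$, where $\pi_0$ is a probability density that can be sampled. Suppose that $V(\cdot,\varphi)$ has oscillation at most $\Lambda$, with $\Lambda\ge1$, and that
$$|V(\eta,\varphi)-V(\eta,\varphi')|\le H\max_i|\varphi_i-\varphi_i'|.$$
This covers generalized cut posteriors with a bounded loss that is Lipschitz in $\varphi$. It also covers Ising and Potts models, exponential random graph models and Boltzmann machines, for which $\Lambda$ and $H$ are polynomial in $B$ and the size of the data.

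Suppose that, for each $u\in[0,1]$ and $\varphi$, we have an *inner kernel* that is reversible for the density proportional to $\pi_0e^{uV(\cdot,\varphi)}$. Choose integers $r\ge4$ and $\tau\ge1$, where $\tau$ is a guess at the relaxation time of these kernels. Divide $\Phi$ into $N=\lceil2BH\rceil^d$ equal cubes with centres $\varphi_a$, and set
$$k=\lceil r\log_2(60rN)\rceil,\qquad m=\lceil10(k+1)\Lambda^2\rceil .$$

A draw $\xi=(X_0,\dots,X_m)$ in cell $a$ is an annealing run. It starts from $X_0\sim\pi_0$, and $X_j$ is obtained from $X_{j-1}$ by $\tau$ steps of the inner kernel for $(j/m,\varphi_a)$. Put
$$Y=\exp\Big\{\frac1m\sum_{j=0}^{m-1}V(X_j,\varphi_a)\Big\},\qquad W=Ye^{V(X_m,\varphi)-V(X_m,\varphi_a)},$$
with $\eta(\varphi,\xi)=X_m$, $L_a=e^{-1/2}Y$ and $U_a=e^{1/2}Y$.

Before starting the chain, draw and store the random numbers for one annealing run; we call them the *seed*. Set $T_a=11Y_a'$, where $Y_a'$ is the value of $Y$ obtained in cell $a$ from the seed. It is recomputed whenever it is needed.

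**Corollary 1.** *(i) For every model of this form, every $\tau$ and every seed, the conclusions of Theorem 1 hold. At each $\varphi$, the expected number of annealing runs in Algorithm 1, averaged also over the seed, is at most $C\Lambda$.*

*(ii) Suppose the inner kernels have absolute spectral gap at least $1/\tau$. Then, with probability at least $1-2^{-r}$ over the seed, Assumption 3 holds with $K=60$. In that case Theorem 2 applies, and the expected number of inner steps per iteration is at most*
$$C\,\tau\Lambda^2\,r\,\{d\log\lceil2BH\rceil+\log r\}.$$

The conjecture of Murray and Ghahramani (2004) is informal, and a literal reading is defeated by a chain that almost never moves. The substantive question is whether one scheme can have the correct equilibrium for all models, at polynomial cost per step, and also be efficient for models that can be simulated. Corollary 1 provides such a scheme.

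## 5 Discussion

Cut, semi-modular and doubly intractable posteriors can be treated on the usual terms of MCMC. The equilibrium is exact for any choice of inner simulation, and a good choice makes convergence fast. On unbounded parameter spaces some control of the undetected mass is unavoidable, and Theorem 3 shows that summability is the right form of control.

There are limits to these results. If the inner simulation misses important modes, the chain may take a very long time to reflect them, as any MCMC algorithm may. The envelopes of Assumption 1 must be computable. Our constants are not optimized, and we have made no numerical comparison with nested MCMC. The factor $\Lambda^2$ in Corollary 1 comes from annealing, and we do not know whether exactness can be obtained for general inner kernels without it.

## Appendix A: Proofs of Main Results

In this appendix, for a fixed $\varphi\in\Phi_a$, we abbreviate $T=T_a$, $W=W(\varphi,\xi)$, $Z=Z(\varphi)$ and $Z_t=Z_t(\varphi)$. We let $Q_\varphi$ denote the law of the output $(\eta,\omega)$ of Algorithm 1.

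**Proof of Theorem 1.** (i) Every race halts, because $Z_t\ge\ell_a(t)>0$ in every cell and at every level. Since $G_t(\varphi)\le\bar G_t$, we have $D\ge0$. Hence $R\ge T^{-\beta}>0$.

The variable $G$ is geometric with success probability $\theta=Z_T/T$. The binomial series gives
$$E\prod_{j=1}^{G-1}\Big(1+\frac\beta j\Big)=\sum_{n\ge0}\theta(1-\theta)^n\binom{n+\beta}{n}=\theta^{-\beta}. \tag{A.1}$$

Next, $Z_t=\int_0^tP_a(W>u)\,du$ is positive, absolutely continuous, and increases to $Z$. Therefore
$$\log\frac{Z}{Z_T}=\int_T^\infty\frac{P_a(W>t)}{Z_t}\,dt. \tag{A.2}$$

In the definition of $D$, the factor $U_A-T_A$ cancels the uniform density of $t$, and $1/\nu_A$ cancels the probability of the cell. Given $(A,\xi,t)$, the means of $\bar G_t/t$ and $G_t(\varphi)/t$ are $1/\ell_A(t)$ and $1/Z_t$. We apply Tonelli's theorem to each of the two terms and use $W\le U_a$, to obtain
$$ED=\sum_b\int_{T_b}^\infty\frac{P_b(U_b>t)}{\ell_b(t)}\,dt-\int_T^\infty\frac{P_a(W>t)}{Z_t}\,dt=\varepsilon-\log\frac Z{Z_T}.$$

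For independent copies $S_i$ of a nonnegative variable $S$, and an independent $J\sim{\rm Poisson}(1)$,
$$E\prod_{i=1}^JS_i=\exp(ES-1). \tag{A.3}$$
Combining these identities,
$$ER=T^{-\beta}(Z_T/T)^{-\beta}\,e^{\beta\varepsilon}(Z_T/Z)^\beta=e^{\beta\varepsilon}Z^{-\beta}.$$

(ii) Define $\Pi(d\varphi,d\eta,d\omega)\propto p(\varphi)\,\omega\,Q_\varphi(d\eta,d\omega)\,d\varphi$. For target (2.1), part (i) and Assumption 1(i) give
$$\int\omega h(\eta)\,Q_\varphi(d\eta,d\omega)=e^{\beta\varepsilon}Z^{-\beta}\int h(\eta)q(\eta,\varphi)\,d\eta .$$
For target (2.2), $\int\omega\,dQ_\varphi=e^{\varepsilon}/Z$. In both cases $\Pi$ can be normalized and has the stated marginal.

The kernel $P$ is a lazy Metropolis–Hastings kernel for $\Pi$, with proposal $g(\varphi,\varphi')Q_{\varphi'}$. It is aperiodic, and it is $\Pi$-irreducible because $g>0$. An aperiodic $\Pi$-irreducible chain with invariant law $\Pi$ converges in total variation from $\Pi$-almost every state (Tierney, 1994, Theorem 1). From an arbitrary state, the first acceptance occurs after a geometric time, and the accepted state has a law absolutely continuous with respect to $\Pi$. Convergence therefore holds from every state. ∎

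For Theorem 2, let $\bar\omega=\omega/\int\omega\,dQ_\varphi$ be the normalized weight, so that $\Pi=\bar\pi(d\varphi)\,\bar\omega\,Q_\varphi(d\eta,d\omega)$.

**Lemma 1.** *Under Assumptions 1 and 3, for every $\varphi$ the following hold under $Q_\varphi$:*
$$\|\bar\omega\|_r\le2rK,\qquad \|\bar\omega\|_4\le8K,\qquad E(\bar\omega\wedge1)\ge\frac1{2K}.$$
*Moreover, $\mu\le2KM_0\,\Pi$.*

**Proof.** Assumption 3 gives $T/K\le Z_T\le Z\le T/2$. A geometric variable $G$ with success probability $\theta$ satisfies $EG^r\le E\{G(G+1)\cdots(G+r-1)\}=r!/\theta^r$, so $\|G\|_r\le r/\theta$.

The weight $\bar\omega$ is a product of independent factors, each divided by its mean. We bound them in turn.

- The first factor satisfies $\prod_{j<G}(1+\beta/j)\le(eG)^\beta$. By (A.1), its normalized $L^r$ norm is at most $(er)^\beta\le er$.

- For the second, condition on $(A,\xi,t)$ with $U_A>T_A$. Then $\|\bar G_t/t\|_r\le r/\ell_A(t)\le rK/T_A$. So the conditional $L^r$ norm of $1+D$ is at most $1+rKN(U_A/T_A-1)\le rKN\,U_A/T_A$. Since $k\ge r$,
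$$E(1+\beta D)^r\le1+(rKN)^r\max_bE(U_b/T_b)^k\le1+(rKN)^r2^{-k}\le2 .$$
By (A.3), $\prod_i(1+\beta D_i)$ has $L^r$ norm at most $e^{1/r}$. Its mean is at least one.

- The third factor, present only for (2.1), satisfies $\|W\|_r/Z\le K/2$.

As $K\ge2$, in both cases $\|\bar\omega\|_r\le e^{5/4}rK/2\le2rK$. Assumption 3 remains true with $r$ replaced by $4$, which gives the second bound.

From (3.1) and $(x-1)_+\le x^k$, we have $\varepsilon\le NK2^{-k}\le1/4$. For target (2.1), the inequalities $R\ge T^{-\beta}$ and $Z\le T$ yield
$$\bar\omega\ge e^{-\beta\varepsilon}T^{-\beta}Z^{\beta-1}W\ge\frac W{2T}.$$
Thus $E(\bar\omega\wedge1)\ge Z_T/(2T)\ge1/(2K)$. The draw $\xi_G$ used for initialization has density $(W\wedge T)/Z_T\le KW/T\le2K\bar\omega$ with respect to $P_a$. This gives $\mu\le2KM_0\Pi$.

For target (2.2), we have $\bar\omega\ge e^{-\varepsilon}Z/T\ge1/(2K)$, and both claims follow. ∎

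**Proof of Theorem 2.** (i) Step 1 uses $T/Z_T\le K$ draws in expectation, and step 4 uses at most one. Each copy of $D$ uses one draw and possibly a race. That race has expected length $t/\ell_A(t)\le KU_A/T_A$, whose mean is at most $K/2$. Since $EJ=1$, the total is at most $2+3K/2\le3K$.

For (ii) and (iii) we prove a weak Poincaré inequality, following the approach of Andrieu et al. (2022).

*The ideal chain.* Let $F(\varphi,\varphi')=\bar\pi(\varphi)g(\varphi,\varphi')\wedge\bar\pi(\varphi')g(\varphi',\varphi)$. By the definition of $\lambda$, every bounded $h$ satisfies
$$\iint F(\varphi,\varphi')\{h(\varphi)-h(\varphi')\}^2\,d\varphi\,d\varphi'\ge2\lambda\,{\rm Var}_{\bar\pi}(h).$$
Taking $h=1_S$ with $\bar\pi(S)\le1/2$ shows that $\int_S\int F\ge\lambda\bar\pi(S)/2$. Since $\bar\pi$ has no atoms, $\int F(\varphi,\varphi')\,d\varphi'\ge\lambda\bar\pi(\varphi)/2$ almost everywhere.

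*Comparison.* Let $f$ be a function of the state with values in $[0,1]$, and let $\mathcal E(f)=\langle f,(I-P)f\rangle_\Pi$. Put $u=\bar\omega\wedge1$. Let $\bar f(\varphi)$ and $v(\varphi)$ be the mean and variance of $f$ under the probability measure proportional to $u\,Q_\varphi$.

The flow of accepted proposals between two states is at least $\tfrac12F(\varphi,\varphi')\,uu'\,Q_\varphi Q_{\varphi'}$, and $\int u\,dQ_\varphi\ge1/(2K)$ by Lemma 1. Hence, with $\kappa=\lambda/(16K^2)$,
$$\mathcal E(f)\ge\frac1{16K^2}\iint F\,\big[\{\bar f(\varphi)-\bar f(\varphi')\}^2+v(\varphi)+v(\varphi')\big]\ge\kappa\Big\{{\rm Var}_{\bar\pi}(\bar f)+\int v\,d\bar\pi\Big\}.$$
With $c=\int\bar f\,d\bar\pi$, the last expression in braces is at least $\iint u(f-c)^2\,dQ_\varphi\,d\bar\pi$.

For $x\ge1$ we have $\bar\omega\le xu$ on the set $\{\bar\omega\le x\}$. It follows that
$${\rm Var}_\Pi(f)\le\int(f-c)^2d\Pi\le\frac x\kappa\,\mathcal E(f)+\Pi(\bar\omega>x).$$

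*Decay of variance.* Laziness makes $P$ a positive operator, so ${\rm Var}_\Pi(Pf)\le{\rm Var}_\Pi(f)-\mathcal E(f)$. Apply the last two inequalities to $P^nf$, and write $V_n={\rm Var}_\Pi(P^nf)$. This gives $V_{n+1}\le(1-\kappa/x)V_n+(\kappa/x)\Pi(\bar\omega>x)$, and therefore
$$V_n\le e^{-\kappa n/x}+\Pi(\bar\omega>x),\qquad x\ge1. \tag{A.4}$$

(ii) Take $x=4rK$. By Lemma 1, $\Pi(\bar\omega>x)\le x\sup_\varphi E(\bar\omega/x)^r\le4rK2^{-r}$. For an indicator $f$, Jensen's inequality and $\mu\le2KM_0\Pi$ give $|\mu P^nf-\Pi f|^2\le2KM_0V_n$. The result follows from (A.4).

(iii) Take $f=h$ and $x=(8K)^{4/3}y$ with $y\ge1$. Lemma 1 gives $\Pi(\bar\omega>x)\le y^{-3}$. Let $\kappa'=\kappa(8K)^{-4/3}$. When $\kappa'n\ge1$, the choice $y=(\kappa'n)^{1/2}$ in (A.4) gives
$$V_n\le e^{-\sqrt{\kappa'n}}+(\kappa'n)^{-3/2}.$$
Since $V_n\le1$ always, $\sum_{n\ge0}V_n\le C/\kappa'\le CK^4/\lambda$. By reversibility and positivity, the autocovariances at lags $2n$ and $2n+1$ both lie in $[0,V_n]$. The variance of an average of $n$ terms is therefore at most $4n^{-1}\sum_jV_j$. ∎

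## Appendix B: Annealed weights

Fix a cell, and write $V=V(\cdot,\varphi_a)$, $Z_a=Z(\varphi_a)$ and $\pi_j\propto\pi_0e^{jV/m}$. Let $\mathcal K_j$ be the $\tau$-step inner kernel for $\pi_j$. With $\rho_j=\pi_j/\pi_{j-1}$, we have $Y/Z_a=\prod_{j=1}^m\rho_j(X_{j-1})$.

For real $s$, let $f_j$ be the density with respect to $\pi_j$ of the measure
$$h\mapsto E\Big[h(X_j)\prod_{i\le j}\rho_i(X_{i-1})^s\Big].$$
By reversibility,
$$f_0=1,\qquad f_j=\mathcal K_j\big(f_{j-1}\rho_j^{\,s-1}\big). \tag{B.1}$$

**Lemma 2.** *If the inner kernels have absolute spectral gap at least $1/\tau$, then $\|Y/Z_a\|_k\le e^{1/4}$ and $\|Z_a/Y\|_k\le e^{1/4}$.*

**Proof.** Take $s=\pm k$. Put $\delta=\Lambda/m$ and $x=(k+1)\delta\le0.1$. The function $\log\rho_j$ has oscillation at most $\delta$, and $\pi_{j-1}(\rho_j)=1$, so $|\log\rho_j|\le\delta$.

Jensen's inequality and Hoeffding's lemma give $-\delta^2/8\le\pi_{j-1}(\log\rho_j)\le0$. A second use of Hoeffding's lemma gives
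$$\pi_{j-1}(\rho_j^s)\le e^{(k+k^2)\delta^2/8}\le1+x^2/4.$$
Both $|\rho_j^s-1|$ and $|\rho_j^{s-1}-1|$ are at most $e^x-1\le1.1x$.

Let $a_j=\pi_j(f_j)$ and $b_j=\|f_j-a_j\|_{L^2(\pi_j)}$. On functions with mean zero, $\mathcal K_j$ has norm at most $(1-1/\tau)^\tau\le1/2$. From (B.1),
$$a_j=\pi_{j-1}(f_{j-1}\rho_j^s)\le(1+x^2/4)\,a_{j-1}+1.1x\,b_{j-1},$$
$$b_j\le\tfrac12\|f_{j-1}\rho_j^{s-1}-a_{j-1}\|_{L^2(\pi_j)}\le\tfrac12\big(e^{x+\delta/2}b_{j-1}+1.1x\,a_{j-1}\big)\le0.6\,(b_{j-1}+x\,a_{j-1}).$$

Let $A_j=\max_{i\le j}a_i$. Since $b_0=0$, induction gives $b_j\le1.5xA_j$, and then $A_j\le(1+2x^2)A_{j-1}$. Hence
$$E(Y/Z_a)^s=a_m\le e^{2mx^2}\le e^{(k+1)/5}\le e^{k/4},$$
where the last step uses $k\ge4$. ∎

**Proof of Corollary 1.** (i) For $s=1$, (B.1) gives $f_m=1$, which implies Assumption 1(i). Each cube has side at most $1/H$, so $|V(\eta,\varphi)-V(\eta,\varphi_a)|\le1/2$ on it, and Assumption 1(ii) holds. The partition is finite and, given the seed, the thresholds are deterministic. So Theorem 1 applies.

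For the cost, let $\chi(y)=y/E(Y\wedge y)$. The variable $\log Y$ ranges over an interval of length at most $\Lambda$. For $y$ in the range of $Y$, therefore,
$$\chi(y)\le\min\{1/P_a(Y\ge y),\,e^\Lambda\}.$$
The tail function $y\mapsto P_a(Y\ge y)$, evaluated at $Y$, is stochastically larger than a uniform variable. Hence $E\chi(Y)\le\int_0^1\min(1/u,e^\Lambda)\,du=1+\Lambda$.

The race in step 1 has expected length at most $T_a/\ell_a(T_a)\le11e^{1/2}\chi(Y_a')$. Since $t/\ell_A(t)$ is nondecreasing in $t$, a race in step 2 has expected length at most $U_A/\ell_A(U_A)\le e\,\chi(Y)$, with $\chi$ and $Y$ now referring to cell $A$. The remaining runs, including those for the thresholds, number at most $2+2J$. The expected total is at most $C\Lambda$.

(ii) By Lemma 2 and Markov's inequality, $Y_a'/Z_a$ lies between $(2e^{1/4})^{-1}$ and $2e^{1/4}$ except with probability $2^{1-k}$. This holds for all cells at once except with probability $N2^{1-k}\le2^{-r}$.

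On that event, $4.28\,Z_a\le T_a\le30\,Z_a$. Then $\|U_a\|_k\le e^{3/4}Z_a\le T_a/2$. Using $y\wedge T\ge y-y^2/(4T)$,
$$\ell_a(T_a)\ge e^{-1/2}Z_a-\frac{e^{-1/2}Z_a^2}{4T_a}\ge\frac{Z_a}2\ge\frac{T_a}{60}.$$
So Assumption 3 holds with $K=60$. By Theorem 2(i), an iteration uses at most $C$ runs in expectation, and each run takes $m\tau$ inner steps. ∎

## Appendix C: Proof of Theorem 3

*Sufficiency.* Let each point $a$ be a cell, let $\xi\sim N(0,1)$ and $\eta(a,\xi)=\xi$, and put $W=L_a=U_a=q(\xi,a)/N(\xi;0,1)\ge1$. With $T_a=1$, (3.1) gives $\varepsilon_a\le Z(a)-1\le e_a$. Theorem 1 applies with any positive $\nu$ and $g$.

*Necessity.* Suppose that $\sum_ae_a=\infty$ and that some sampler is exact throughout $\mathcal Q$. Each $\Pi_q$ is invariant for $P_q$, being a total variation limit.

As in the arguments of Jacob and Thiery (2015), we place mass where the algorithm is unlikely to look. Let $\zeta_{n,x}(s)$ be the probability that $n$ steps under $q$, started from $s$, evaluate the model at some $\eta\ge x$. Then $\zeta_{n,x}(s)\to0$ as $x\to\infty$. If $q'$ agrees with $q$ on $\{\eta<x\}$, running both chains with the same random numbers gives
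$$\|P_q^n(s,\cdot)-P_{q'}^n(s,\cdot)\|\le\zeta_{n,x}(s). \tag{C.1}$$

**Step 1: inserting one mode.** Let $q$ have $x_a=\infty$, and let $q'$ be the same model with $x_a=x$. Let $B$ be the set of states whose output lies in $\{a\}\times(-\infty,0]$ for target (2.1), or equals $a$ for target (2.2). Put $b=\Pi_q(B)>0$. Exactness gives $\Pi_{q'}(B)=\theta b$, where
$$\theta=(1+e_a)^{-\beta}\,\mathcal C(q)/\mathcal C(q')\le1 .$$
Here $\mathcal C$ is the normalizing constant of the target, and $\theta$ does not depend on $x$.

We claim that, for any probability measure $\rho$ on the states, any $\delta>0$ and all large $x$, there is a set $F$ with $\rho(F)\ge1-\delta$ and
$$\Pi_{q'}(E\cap F)\le\theta\,\Pi_q(E)+\delta\quad\text{for all }E. \tag{C.2}$$

Let $\sigma=\rho+\Pi_q$ and $L=2/\delta$. By the Hahn decomposition of $\Pi_{q'}-L\sigma$, there is a set $F$ such that $\Pi_{q'}\le L\sigma$ on $F$ and $\sigma(F^c)\le1/L$. Let $\mu'$ be the restriction of $\Pi_{q'}$ to $F$, and let $m'\le1$ be its mass. By (C.1),
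$$\|\mu'P_{q'}^n-m'\Pi_q\|\le L\int\big\{\|P_q^n(s,\cdot)-\Pi_q\|+\zeta_{n,x}(s)\big\}\,\sigma(ds)=:\iota .$$
By dominated convergence, $\iota$ can be made as small as we wish by choosing first $n$ and then $x$.

Invariance gives $\Pi_{q'}\ge\mu'P_{q'}^n$, so $\Pi_{q'}(A)\ge m'\Pi_q(A)-\iota$ for every set $A$. Taking $A=B$ yields $m'\le\theta+\iota/b$. Taking $A=F\setminus E$ yields
$$\Pi_{q'}(E\cap F)=m'-\Pi_{q'}(F\setminus E)\le m'\{\Pi_q(E)+1/L\}+\iota\le\theta\,\Pi_q(E)+\iota/b+\delta/2+\iota .$$
This proves (C.2).

**Step 2: inserting a block of modes.** Let $q$ have $x_a=\infty$ for all $a>j$. Insert modes at $a=j+1,\dots,l$ in turn. Since $1\le Z\le2$, any two values of $\mathcal C$ differ by a factor of at most two. The product of the factors $\theta$ is therefore at most $2\prod_{a=j+1}^l(1+e_a)^{-\beta}$. Choose $l$ to make this at most $1/4$.

Apply Step 1 at each insertion, always with $\rho=\Pi_q$ for the starting model $q$, and with $\delta=1/\{8(l-j)\}$. Let $E$ be the intersection of the resulting sets $F$, and let $q^*$ be the final model. Then $\Pi_q(E)\ge7/8$, while iterating (C.2) gives $\Pi_{q^*}(E)\le1/4+1/8$. Thus
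$$\|\Pi_q-\Pi_{q^*}\|\ge1/2,$$
and all the new modes can be placed beyond any prescribed point.

**Step 3: a model on which the sampler fails.** Fix a state $s$, and let $q_0$ have no second modes. Given $q_i$, choose $n_i>n_{i-1}$ with $\|P_{q_i}^{n_i}(s,\cdot)-\Pi_{q_i}\|\le1/16$. Then choose $y_i>y_{i-1}$ with $\zeta_{n_i,y_i}(s)\le1/16$ under $q_i$. Construct $q_{i+1}$ from $q_i$ by Step 2, with all new modes beyond $y_i$.

The model $q_\infty$ that contains all these modes belongs to $\mathcal Q$, and it agrees with $q_i$ on $\{\eta<y_i\}$. By (C.1), $\|P_{q_\infty}^{n_i}(s,\cdot)-\Pi_{q_i}\|\le1/8$ for every $i$. Consequently,
$$\|P_{q_\infty}^{n_i}(s,\cdot)-P_{q_\infty}^{n_{i+1}}(s,\cdot)\|\ge1/4\quad\text{for every }i .$$
The chain does not converge for $q_\infty$, which contradicts exactness. ∎
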